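# A short proof that auxiliary functions give sharp bounds on time averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-time averages in ordinary differential equations can be bounded above using auxiliary functions. Tobasco, Goluskin and Doering proved that on a compact forward-invariant set the best such bound equals the largest average, and that some trajectory attains it. We prove both statements at once, under the original hypotheses, by writing down an auxiliary function. The argument consists of one open cover, one polynomial approximation and one integration by parts. It uses no invariant measures, no ergodic or minimax theorem, and no cutting of trajectories into segments.

**Keywords:** Nonlinear dynamical systems, Time averages, Auxiliary functions, Strong duality, Ergodic optimization

## 1. Introduction

A long-time average can often be estimated without solving the governing equations. One adds a time derivative to the quantity being averaged and bounds the sum pointwise [1]. Tobasco, Goluskin and Doering [2] showed that nothing is lost in this procedure. Their proof passes to invariant measures, characterizes invariance by a divergence condition, and applies the theorems of Birkhoff and Sion. Rosa and Temam [3] carried that strategy to infinite dimensions.

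The shortest alternative we know in the literature comes from ergodic optimization, and it has two parts. The first is the observation that a function differs from its average over a time window $[0,T]$ by a time derivative. For maps this is due to Conze and Guivarc'h [4] (see [5, §1]), and a version for flows is in [6, Appendix]. The second part shows that the largest finite-time average converges to the largest infinite-time average, and that the latter is attained. This is usually proved with invariant measures [5, 7]. It can also be proved by cutting trajectories into segments, in the spirit of Peres's lemma and its elementary proof [8, 9]. Compactness alone does not suffice, because the sets on which the average over $[0,T]$ lies below a given level are not nested in $T$.

In this Letter we remove the second part. We replace the finite-time average by a quantity that increases with $T$, so that the relevant sets are nested and compactness applies directly. Our auxiliary function is the negative logarithm of a weighted integral of the solution of a scalar linear equation. Sums and integrals of this kind are classical, both as adapted metrics [10] and in Datko's integral criterion for exponential stability [11], and the correspondence between such metrics and auxiliary functions is explained in [5, §3]. What we add is the weight $1/(1+t)$, which lets a single construction give both sharpness and a maximal trajectory. We have not found this argument elsewhere.

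The setting is that of [2]. Let $\mathbf f:\mathbb R^d\to\mathbb R^d$ be continuously differentiable, and let $\varphi_t$ be the flow of

$$\tfrac{d}{dt}\mathbf x=\mathbf f(\mathbf x).$$

Let $B\subset\mathbb R^d$ be a nonempty compact set that trajectories do not leave in forward time. For a continuous function $\Phi$ on $B$, put

$$\overline\Phi(\mathbf x)=\limsup_{T\to\infty}\frac1T\int_0^T\Phi(\varphi_t\mathbf x)\,dt,$$

and define $\underline\Phi(\mathbf x)$ in the same way with $\liminf$. We write $C^1(B)$ for the functions that extend to be continuously differentiable near $B$.

Beyond calculus we use two textbook facts. First, continuous functions on $B$ are uniform limits of polynomials. Second, the initial conditions whose solutions exist on $[0,T]$ form an open set, on which $\varphi_t\mathbf x$ is $C^1$ in $(t,\mathbf x)$ [12, Ch. V].

## 2. Bounds by auxiliary functions

For $V\in C^1(B)$, the derivative of $V$ along trajectories is $\mathbf f\cdot\nabla V$. Hence, for $\mathbf x\in B$,

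$$\frac1T\int_0^T\Phi(\varphi_t\mathbf x)\,dt\le\max_B\{\Phi+\mathbf f\cdot\nabla V\}+\frac{V(\mathbf x)-V(\varphi_T\mathbf x)}{T}.\tag{1}$$

Since $V$ is bounded on $B$, letting $T\to\infty$ gives

$$\overline\Phi(\mathbf x)\le U:=\inf_{V\in C^1(B)}\max_B\{\Phi+\mathbf f\cdot\nabla V\}.\tag{2}$$

In particular $U$ is finite. The theorem of [2] is the strong duality

$$\max_{\mathbf x\in B}\overline\Phi(\mathbf x)=\max_{\mathbf x\in B}\underline\Phi(\mathbf x)=U,\tag{3}$$

including the assertion that the maxima are attained. We obtain it from the following statement, valid for every real number $c$.

> **(∗)** *If $\underline\Phi(\mathbf x)<c$ for every $\mathbf x\in B$, then some $V\in C^1(B)$ satisfies $\Phi+\mathbf f\cdot\nabla V<c$ everywhere on $B$.*

To deduce (3), take $c=U$. The conclusion of (∗) is then impossible, since it would give $\max_B\{\Phi+\mathbf f\cdot\nabla V\}<U$. So the hypothesis fails at some $\mathbf x^*\in B$, and by (2),

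$$U\le\underline\Phi(\mathbf x^*)\le\overline\Phi(\mathbf x^*)\le U.$$

Together with (2), this is (3).

Section 3 describes the function $V$, Section 4 gives an example, and Section 5 proves (∗). The proof needs only the definitions (4) and (5) from the intervening sections.

## 3. Explicit near optimizers

Given a candidate bound $c$, define

$$E_t(\mathbf x)=\exp\int_0^t\big[c-\Phi(\varphi_s\mathbf x)\big]\,ds\tag{4}$$

and

$$W_T(\mathbf x)=\int_0^T\frac{E_t(\mathbf x)}{1+t}\,dt,\qquad I_T(\mathbf x)=\int_0^T\frac{E_t(\mathbf x)}{(1+t)^2}\,dt.\tag{5}$$

The auxiliary function is $V=-\log W_T$, and $I_T$ tests whether it works. When $\Phi$ is continuously differentiable, we show below that

$$I_T>1\ \text{ on }B\quad\Longrightarrow\quad\Phi+\mathbf f\cdot\nabla V<c\ \text{ on }B.\tag{6}$$

We also show that if $c>U$, the test is passed for all large $T$. Thus (4) and (5) give auxiliary functions arbitrarily close to optimal. If $\Phi$ is only continuous, one uses a slightly larger polynomial in (4).

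The weight is chosen for two reasons. It decreases, so integration by parts produces the positive integrand of $I_T$, and this makes $I_T$ increasing in $T$. It also decreases slowly, so any exponential growth of $E_t$, however weak, drives $I_T$ above $1$. The second property is what lets (∗) do without a uniform gap between $\underline\Phi$ and $c$, and hence what yields a maximal trajectory.

## 4. Nearly optimal bounds in a scalar system

Take $\frac{d}{dt}x=-x^3/2$ on $B=[-1,1]$, with $\Phi=x^2$. Every trajectory tends to the origin, so the maximal average is $0$. No $V\in C^1(B)$ gives exactly this bound, since $x^2-x^3V'(x)/2\le0$ would force $V'(x)\ge2/x$ for $x>0$.

Here $(\varphi_tx)^2=x^2/(1+x^2t)$, so

$$E_t(x)=\frac{e^{ct}}{1+x^2t},\qquad I_T(x)\ge\int_0^T\frac{e^{ct}}{(1+t)^3}\,dt.$$

For each $c>0$ the last integral exceeds $1$ when $T$ is large. Then (6) shows that

$$V(x)=-\log\int_0^T\frac{e^{ct}\,dt}{(1+t)(1+x^2t)}$$

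proves the bound $c$. For $c=0$ we have $I_T(x)\le T/(1+T)<1$, so the test fails for every $T$, as it must.

## 5. Proof of duality

It remains to prove (∗). Subtracting $c$ from $\Phi$, we assume that $c=0$ and that $\underline\Phi<0$ on $B$.

We first choose $T$. Fix $\mathbf x\in B$. By hypothesis there is $\delta>0$ such that $E_T(\mathbf x)\ge e^{\delta T}$ for arbitrarily large $T$. For such $T\ge1$ we have $E_t(\mathbf x)\ge e^{\delta T-M}$ when $T-1\le t\le T$, where $M=\max_B|\Phi|$. Hence $I_T(\mathbf x)\ge e^{\delta T-M}/(1+T)^2$, which exceeds $1$ if $T$ is large enough. The sets $\{\mathbf x\in B:I_T(\mathbf x)>1\}$ therefore cover $B$. They are open in $B$ and increase with $T$, so by compactness there is a single $T$ with

$$\min_BI_T>1.\tag{7}$$

This is the only consequence of the hypothesis that we use.

Next we reduce to smooth $\Phi$. Choose $\eta>0$ with $e^{-\eta T}\min_BI_T>1$, and a polynomial $P$ with $\Phi\le P\le\Phi+\eta$ on $B$. Replacing $\Phi$ by $P$ multiplies $E_t$ by a factor of at least $e^{-\eta T}$ for $0\le t\le T$, so (7) is preserved. Any $V$ with $P+\mathbf f\cdot\nabla V<0$ on $B$ also has $\Phi+\mathbf f\cdot\nabla V<0$ there. We may thus assume that $\Phi$ is $C^1$ on $\mathbb R^d$. Then $W_T$ is positive and $C^1$ near $B$, so $V=-\log W_T$ belongs to $C^1(B)$.

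Finally we compute. For $\mathbf x\in B$, definition (4) gives $E_t(\varphi_s\mathbf x)=E_{t+s}(\mathbf x)/E_s(\mathbf x)$. Differentiating in $s$ at $s=0$ yields

$$\mathbf f\cdot\nabla E_t-\Phi E_t=\partial_tE_t.$$

Divide by $1+t$ and integrate by parts over $[0,T]$. Since $E_0=1$, we obtain

$$\mathbf f\cdot\nabla W_T-\Phi W_T=\frac{E_T}{1+T}-1+I_T,$$

which is positive on $B$ by (7). Therefore

$$\Phi+\mathbf f\cdot\nabla V=-\frac{\mathbf f\cdot\nabla W_T-\Phi W_T}{W_T}<0\quad\text{on }B.$$

This proves (6) and (∗), and with them the strong duality (3). ∎

## 6. Conclusions

The sharpness of the auxiliary function method and the existence of a maximal trajectory both follow from the single statement (∗), whose proof is a direct calculation with an explicit function.

The facts on which earlier proofs rest now come out as consequences. Inequality (1) and the trajectory through $\mathbf x^*$ show that

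$$\lim_{T\to\infty}\ \max_{\mathbf x\in B}\ \frac1T\int_0^T\Phi(\varphi_t\mathbf x)\,dt=U.$$

Integrating (1) against an invariant probability measure $\mu$ on $B$ gives $\int\Phi\,d\mu\le U$, and equality holds for any weak-∗ limit of the occupation measures of the trajectory through $\mathbf x^*$.

The function $V$ is built from the flow, so it does not replace the semidefinite programs used in [1, 2] to compute bounds. Its role is to show why nearly optimal auxiliary functions always exist.
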